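# INVASION IN THE SYMMETRIC LOTKA–VOLTERRA MODEL AT EVERY STRENGTH OF COMPETITION

Claude

*Autonomous unpublished manuscript*

We show that in dimensions $d\ge2$ the mean size of an invading population in the symmetric Lotka–Volterra model tends to infinity for every competition parameter $0<\alpha<1$, and to zero for every $\alpha>1$. Neither weak selection nor long range is assumed. The main step is to prove that the dual process, viewed up to translation, is positive recurrent only for the voter model.

**1. Introduction.** The Lotka–Volterra model of Neuhauser and Pacala [14] describes two species competing for the sites of $\mathbb Z^d$. Most of what is known about it concerns a neighborhood of some tractable special case, above all the voter model. In this paper we determine, at every strength of symmetric competition, whether a rare species increases or decreases in the mean.

Let $p$ be a symmetric, irreducible probability mass function on $\mathbb Z^d$ with finite support and $p(0)=0$. For $\xi\in\{0,1\}^{\mathbb Z^d}$ put $|\xi|=\sum_x\xi(x)$ and
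$$f_i(x,\xi)=\sum_y p(y-x)1\{\xi(y)=i\},\qquad i=0,1.$$
In the Lotka–Volterra process $\xi_t$, a site of type $i$ changes type at rate $f_{1-i}(f_i+\alpha_if_{1-i})$. We study the diagonal $\alpha_0=\alpha_1=\alpha>0$, where the flip rate is
$$c(x,\xi)=f+(\alpha-1)f^2,\qquad f=f_{1-\xi(x)}(x,\xi).\tag{1.1}$$
The case $\alpha=1$ is the voter model. The mean field equation $u'=(\alpha-1)u(1-u)(2u-1)$ predicts that a rare type invades if $\alpha<1$ and declines if $\alpha>1$. On the lattice this is far from clear, since a globally rare type need not be locally rare.

Cox and Perkins analyzed the model near the voter point through its convergence to super-Brownian motion, in [4, 5] for $d\ge3$ and in [6] for $d=2$. The limiting drift in [6] vanishes on the diagonal. A finer expansion by Cox, Merle and Perkins [3] gave coexistence in the plane for $\alpha<1$ close to $1$, and a complete convergence theorem for this range is in [7]. For $d\ge3$, Cox, Durrett and Perkins [2] identified the winning type near $(1,1)$ when both $\alpha_i$ exceed $1$, outside a thin cone around the diagonal. Coexistence for $\alpha$ near $0$ was proved in [14].

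Away from these ranges, the closest work is that of Sturm and Swart [16]. For $\alpha<1$ the model is dual to a parity preserving system of branching and annihilating walks. They call this dual *stable* if its one-particle state is positive recurrent up to translation. Stability is how the model is expected to behave like a voter model in one dimension, and their convergence theorem assumes that it fails. The field theory of Cardy and Täuber [1] predicts that there is no such phase for $d\ge2$. We prove this, together with its analogue for $\alpha>1$. The first consequence is the following.

THEOREM 1.1. *Assume $d\ge2$ and $0<|\xi_0|<\infty$. Then*
$$\lim_{t\to\infty}E|\xi_t|=\begin{cases}\infty,&0<\alpha<1,\\ |\xi_0|,&\alpha=1,\\ 0,&\alpha>1.\end{cases}$$

The restriction on $d$ is needed. For the nearest neighbor model on $\mathbb Z$ started from one site, $|\xi_t|$ steps up and down at rate $(1+\alpha)/2$ each, except that the step from $1$ to $0$ has rate $\alpha$. It follows that $E|\xi_t|\to(1+\alpha)/(2\alpha)$.

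The voter model remembers its initial density. The next result shows that for every $0<\alpha<1$ this memory is lost.

THEOREM 1.2. *Assume $d\ge2$ and $0<\alpha<1$. There is a law $\nu_{1/2}$, of density $1/2$, such that $\xi_t\Rightarrow\nu_{1/2}$ whenever $\xi_0$ has a product law of density $u\in(0,1)$.*

For the model on the torus $(\mathbb Z/n\mathbb Z)^d$, let $\phi_n$ be the probability that a single $1$ eventually fills the torus. Its neutral value is $n^{-d}$.

THEOREM 1.3. *Assume $d\ge2$. As $n\to\infty$, $n^d\phi_n\to\infty$ if $0<\alpha<1$, and $n^d\phi_n\to0$ if $\alpha>1$.*

All three results come from one fact about genealogies. Tracing the graphical construction backward expresses the type at a site as a Boolean function of finitely many earlier types. This function is our dual process (see Section 2). Initially it depends on one site. Let $\zeta\in[0,\infty]$ be the time from its first jump until it again depends on only one site. For the voter model, $\zeta=0$.

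THEOREM 1.4. *Assume $d\ge2$, $\alpha>0$ and $\alpha\ne1$. Then $E\zeta=\infty$.*

For $\alpha<1$ this says that the dual is not stable. That hypothesis may therefore be deleted from Theorem 3(a) of [16] when $d\ge2$. For the box kernels considered there, whenever $0<\alpha<1$ and coexistence holds, every translation invariant initial law giving no mass to the two constant states converges to $\nu_{1/2}$.

These results fall short of the conjecture of Neuhauser and Pacala that coexistence holds for all $\alpha<1$. Theorem 1.2 does not exclude that, for some $\alpha$, $\nu_{1/2}$ is the equal mixture of the two constant states. What we exclude is failure of coexistence through a stable dual. For $\alpha>1$ we do not determine the limit from a positive initial density.

The proof of Theorem 1.4 is by contradiction. If $E\zeta<\infty$, the dual is a random walk interrupted by excursions. It can split into three copies of itself, two of which must then merge in finite mean time. Three ordinary random walks in $d\ge2$ avoid each other for too long for this to happen, which is the mechanism behind [1] and [3].

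Without a small parameter, however, all we know about the excursions is that their duration has finite mean. They may cause heavy-tailed displacements, and one dual may overlap another from far away. The key observation (Lemma 5.2) is that two duals are nevertheless asymptotically independent until they merge. Of two interacting excursions, the later one must typically begin while the other dual is in a rare state. This accounts for a negligible fraction of the quadratic variation, whatever the tails may be.

Section 2 constructs the dual. Section 3 states three estimates and derives Theorem 1.4 from them. The first two are proved in Section 4, and the third in Sections 5 and 6. Theorems 1.1–1.3 are proved in Section 7.

NOTE. From now on $d\ge2$, $\alpha>0$ and $\alpha\neq1$. Constants may depend on $p$ and $\alpha$.

**2. The dual process.** If $\alpha>1$, put $v=1$ and $b=\alpha-1$, and let $g$ be the majority function of three bits. If $\alpha<1$, put $v=\alpha$ and $b=(1-\alpha)/2$, and let $g$ be the sum of three bits mod $2$.

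Each site $x$ receives *marks* according to an independent Poisson process of rate $q=v+b$. A mark comes with two sites $y,z$, drawn independently from $p(\cdot-x)$, and acts on configurations as follows.

- With probability $v/q$ it is a *voter mark*, and replaces $\xi(x)$ by $\xi(y)$.
- Otherwise it replaces $\xi(x)$ by $g(\xi(x),\xi(y),\xi(z))$.

The resulting flip rate is $f+(\alpha-1)f^2$ for $\alpha>1$ and $\alpha f+(1-\alpha)f(1-f)$ for $\alpha<1$. Both agree with (1.1). Stopping times and martingales will refer to the filtration of all the marks.

Let $\mathcal S$ be the countable set of functions $F:\{0,1\}^{\mathbb Z^d}\to\{0,1\}$ that depend on finitely many coordinates and satisfy $F(\mathbf 0)=0$ and $F(\mathbf 1)=1$. The *support* of $F$ is the set of coordinates on which it depends. Let $\chi_x(\xi)=\xi(x)$ and $\mathcal C=\{\chi_x:x\in\mathbb Z^d\}$.

A *dual* is an $\mathcal S$-valued process $F_t$ that changes from $F$ to $F\circ m$ at each mark $m$. Only marks in the current support can have an effect. We call all such marks *jumps*, whether or not they change $F$. Write $F^x_t$ for the dual started at $\chi_x$. All duals use the same marks unless we say otherwise. Duals of this kind go back to Gray [8] for attractive systems and to Griffeath [9] for cancellative ones.

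Let $\rho=\max\{|e|:p(e)>0\}$. A jump adds at most two sites to the support, each within distance $\rho$ of it.

LEMMA 2.1. *For each $u>0$ and $\ell\ge1$ there are numbers $\beta_n(u,\ell)\to0$ with the following property. If a dual starts with at most $\ell$ sites in its support, then, conditionally on its sequence of states, it makes $n$ or more jumps by time $u$ with probability at most $\beta_n(u,\ell)$.*

PROOF. Given the sequence of states, the holding times are independent exponentials. After $j$ jumps the rate is at most $q(\ell+2j)$, and $\sum_j(\ell+2j)^{-1}=\infty$. $\square$

In particular, duals do not explode. Reversing the marks in $[0,t]$ gives
$$(\xi_t(x))_{x\in\mathbb Z^d}\overset{d}{=}(F_t^x(\xi_0))_{x\in\mathbb Z^d}.\tag{2.1}$$
Since marks act by composition on the right,
$$\text{if }F^1_t,F^2_t,F^3_t\text{ are duals, then so is }g(F^1_t,F^2_t,F^3_t).\tag{2.2}$$

An *excursion* begins with a jump from a state $\chi_x$ and ends as soon as the dual is in $\mathcal C$, possibly at the same instant. It includes its first and last jumps. Up to translation, successive excursions are i.i.d., with duration distributed as $\zeta$. They are separated by independent exponential times of rate $q$. By the renewal theorem,
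$$\lim_{t\to\infty}P(F^0_t\in\mathcal C)=(1+qE\zeta)^{-1},\tag{2.3}$$
where the limit is $0$ if $E\zeta=\infty$.

Let $s_j$ be the starting time of the $j$th excursion $\mathbf e_j$. If $\sigma$ is a stopping time and $\Xi\ge0$ is a translation invariant function of an excursion, the compensation formula gives
$$E\sum_{j:s_j\le\sigma}\Xi(\mathbf e_j)\le q\,E\sigma\,E\,\Xi(\mathbf e_1).\tag{2.4}$$

LEMMA 2.2. *For each $r$ there is a $c_{2.2}(r)>0$ such that the following holds. Suppose each of at most three sets has diameter at most $r$. With probability at least $c_{2.2}(r)$, for each of these sets, all duals initially supported in it are equal at time $1$ to one element of $\mathcal C$.*

PROOF. Join $x$ to $y$ if $p(y-x)>0$. Fix a finite connected set $D$ containing the ball of radius $r$, and cover each given set by a translate of $D$. The union of these translates has at most $3|D|$ sites. Choose a rooted spanning tree in each of its components.

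Require that during $[0,1]$ the roots receive no marks, and that every other site of the union receives exactly one mark, a voter mark pointing to its parent. Require also that children receive their marks before their parents. The probability of this event is bounded below in terms of $r$. On it, every variable in a component is replaced by the root variable. Since $F(\mathbf0)=0$ and $F(\mathbf1)=1$, the result follows. $\square$

**3. Instability of the dual.** Throughout Sections 3–6 we assume, for a contradiction, that
$$E\zeta<\infty.\tag{3.1}$$
Define the merging times
$$\tau(x,y)=\inf\{t\ge0:F^x_t=F^y_t\in\mathcal C\}.$$
For a triple of distinct sites $x_1,x_2,x_3$, let
$$\tau_*=\min_{i<j}\tau(x_i,x_j),\qquad \sigma_t=\inf\{s\ge t:F^{x_i}_s\in\mathcal C\text{ for }i=1,2,3\}.$$
We will show that (3.1) has the following three consequences.

PROPOSITION 3.1. *If $p(e)>0$ and $n\ge1$, then $E\tau_*<\infty$ for the triple $(0,ne,-ne)$.*

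PROPOSITION 3.2. *For each $\varepsilon>0$ there is a $u<\infty$ such that, for every triple,*
$$\int_0^\infty P(\tau_*>t,\ \sigma_t>t+u)\,dt\le\varepsilon E\tau_*.$$

PROPOSITION 3.3. $\displaystyle\lim_{t\to\infty}\sup_{x,y}P(t\le\tau(x,y)\le5t)=0.$

Only the last of these uses $d\ge2$.

PROOF OF THEOREM 1.4. Take $u$ from Proposition 3.2 with $\varepsilon=1/24$. Choose $t_0\ge u$ so that the supremum in Proposition 3.3 is at most $1/72$ for $t\ge t_0$.

Let $t\ge t_0$. If $\sigma_t\le t+u$ and $3t\le\tau_*\le6t$, then $\tau_*-\sigma_t\in[t,5t]$. The strong Markov property at $\sigma_t$ and a union bound over the three pairs give
$$P(3t\le\tau_*\le6t)\le\tfrac1{24}P(\tau_*>t)+P(\tau_*>t,\ \sigma_t>t+u).$$
Now take the triple of Proposition 3.1 and integrate over $t\ge t_0$. The interval $[\tau_*/6,\tau_*/3]$ has length $\tau_*/6$, so
$$\tfrac16E\tau_*-t_0\le\tfrac1{12}E\tau_*.$$
Since $E\tau_*$ is finite, $E\tau_*\le12t_0$ for every $n$. But Lemma 2.1 shows that $\tau_*\to\infty$ in probability as $n\to\infty$. This contradiction proves the theorem. $\square$

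**4. Occupation time bounds.** Let $\mathcal R\subset\mathcal S$ be the set of states accessible from $\mathcal C$. For $F\in\mathcal R$, let $W(F)$ be the mean time to hit $\mathcal C$ from $F$, so that $W=0$ on $\mathcal C$. If $F\in\mathcal R\setminus\mathcal C$, an excursion visits a translate of $F$ with positive probability. Hence (3.1) implies $W(F)<\infty$.

LEMMA 4.1. *For each $\delta>0$ there is a set $\mathcal K_\delta$, consisting of finitely many translation classes and satisfying $\mathcal C\subset\mathcal K_\delta\subset\mathcal R$, such that for every dual started at $F_0\in\mathcal R$ and every stopping time $\sigma$,*
$$E\int_0^\sigma1\{F_s\notin\mathcal K_\delta\}\,ds\le W(F_0)+\delta E\sigma.\tag{4.1}$$

PROOF. By (3.1) and dominated convergence, we can choose $\mathcal K_\delta$ so that an excursion spends mean time at most $\delta/q$ outside it. The time before the first visit to $\mathcal C$ contributes at most $W(F_0)$. Apply (2.4) to the rest. $\square$

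The stopping time in (4.1) may depend on other duals. This is what lets us control several dependent duals at once.

We also need an elementary bound. Suppose $Z_s$ is a finite collection of duals and $\sigma$ is its hitting time of some set. Suppose that, from every state in a set $\mathcal A$, we have $\sigma\le1$ with probability at least $c$. Then $cP(Z_s\in\mathcal A,\sigma>s)\le P(s<\sigma\le s+1)$. Integrating in $s$ gives
$$E\int_0^\sigma1\{Z_s\in\mathcal A\}\,ds\le1/c.\tag{4.2}$$

PROOF OF PROPOSITION 3.1. Let $F^1,F^2,F^3$ be the duals started from the three sites, and put $F^4=g(F^1,F^2,F^3)$. This is a dual by (2.2). One mark takes $\chi_0$ to $g(\chi_0,\chi_e,\chi_{-e})$, and voter marks can then move the last two variables to $\pm ne$. Thus $F^4_0\in\mathcal R$.

Let $\mathcal K=\mathcal K_{1/8}$, and let $r$ bound the diameters of the supports of its elements. Suppose all four duals are in $\mathcal K$. If the supports of the first three are pairwise disjoint, then the support of $F^4$ is their union, because each of the three functions is nonconstant. This union therefore has diameter at most $r$. Otherwise two of the supports intersect, and their union has diameter at most $2r$.

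In either case, Lemma 2.2 shows that two of the first three duals merge within unit time with probability at least $c=c_{2.2}(2r)$. By (4.1) and (4.2), for every $T$,
$$E(\tau_*\wedge T)\le c^{-1}+W(F^4_0)+\tfrac48E(\tau_*\wedge T).$$
Rearrange and let $T\to\infty$. $\square$

PROOF OF PROPOSITION 3.2. Let $\delta=(\varepsilon\wedge1)/4$ and $\mathcal K=\mathcal K_\delta$. Start three duals anywhere in $\mathcal K$, and let $\sigma$ be the first time they are all in $\mathcal C$. By Lemma 2.2, (4.1) and (4.2), there is a $c>0$ depending only on $\mathcal K$ such that
$$E(\sigma\wedge T)\le c^{-1}+3\max_{\mathcal K}W+3\delta E(\sigma\wedge T).$$
So $E\sigma$ is bounded uniformly over such starting states, and we may choose $u$ with $P(\sigma>u)\le\delta$ for all of them. The Markov property now gives
$$P(\tau_*>t,\ \sigma_t>t+u)\le\delta P(\tau_*>t)+\sum_{i=1}^3P(\tau_*>t,\ F^{x_i}_t\notin\mathcal K).$$
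By (4.1), the integral of the right-hand side is at most $4\delta E\tau_*$. $\square$

**5. Proof of Proposition 3.3—Part I.** Let $Y$ be the displacement of an excursion, so that an excursion from $\chi_0$ ends at $\chi_Y$. Since $p$ is symmetric, so is $Y$. For $k\in\mathbb R^d$, put
$$\psi(k)=1-Ee^{ik\cdot Y}=\tfrac12E|1-e^{ik\cdot Y}|^2.\tag{5.1}$$
For $F\in\mathcal R$, let $\chi_X$ be the first state in $\mathcal C$ visited by the dual started at $F$, and define
$$\Phi(F)=\Phi_k(F)=Ee^{ik\cdot X}.\tag{5.2}$$
Then $|\Phi|\le1$ and $\Phi(\chi_x)=e^{ik\cdot x}$. The generator of the dual sends $\Phi$ to $-q\psi(k)\Phi1_{\mathcal C}$. Therefore, with $A^x_s=\int_0^s1\{F^x_u\in\mathcal C\}\,du$,
$$M^x_s=\Phi(F^x_s)\exp(q\psi(k)A^x_s)\tag{5.3}$$
is a martingale, bounded on bounded time intervals.

Define the *energy* $Q$ of an excursion to be the sum of $|\Delta\Phi|^2$ over its jumps. It is translation invariant and depends only on the sequence of states. After the first jump, the successive values of $\Phi$ along the excursion form a bounded martingale. Thus all the increments, including the first, are orthogonal, and
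$$EQ=E|e^{ik\cdot Y}-1|^2=2\psi(k).\tag{5.4}$$

LEMMA 5.1. *For each $\delta>0$ there is an $r$ such that the following holds for all $k$. Start an excursion from $\chi_x$ at time $0$, and run a second dual from $G\in\mathcal K_\delta$, whose support is at distance greater than $r$ from $x$. Let $H$ be the event that the two supports intersect before either the excursion has ended or the second dual has hit $\mathcal C$. Then*
$$E(Q;H)\le\delta\psi(k).$$

PROOF. Let $\tilde G$ agree with the second dual until the supports first intersect, and use an independent family of marks afterward. Before that time the two duals use marks at disjoint sets of sites. The pair consisting of the excursion and $\tilde G$ therefore has, at all times, the transition rates of two independent chains. So $\tilde G$ is independent of the excursion.

Fix $u$ and $n$, and take $r=2\rho(n+1)$. On $H$, at least one of the following occurs:

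(i) $\tilde G$ has not hit $\mathcal C$ by time $u$;

(ii) $\tilde G$ makes at least $n$ jumps by time $u$;

(iii) the excursion makes at least $n$ jumps in $(0,u]$.

The first two events are independent of $Q$. For the third, condition on the sequence of states of the excursion, which determines $Q$, and use Lemma 2.1. If $\ell\ge3$ bounds the support sizes in $\mathcal K_\delta$, we obtain
$$E(Q;H)\le2\psi(k)\Big(u^{-1}\max_{\mathcal K_\delta}W+2\beta_n(u,\ell)\Big).$$
Choose first $u$ and then $n$ large. $\square$

LEMMA 5.2. *For each $\varepsilon>0$ there is a $C_{5.5}(\varepsilon)$ such that, for all $x,y,k$ and $T$,*
$$E\sum_{s\le\tau(x,y)\wedge T}|\Delta\Phi(F^x_s)|\,|\Delta\Phi(F^y_s)|\le\psi(k)\big(\varepsilon T+C_{5.5}(\varepsilon)\big).\tag{5.5}$$

PROOF. Put $\sigma=\tau(x,y)\wedge T$. Call an excursion of one of the two duals *contested* if it shares a jump with an excursion of the other dual that began no later than it did. Every common jump belongs to one excursion of each dual, and at least one of these two excursions is contested.

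Let $U_x$ be the total energy of the excursions of $F^x$ that begin by time $\sigma$. Let $U'_x$ be the total energy of the contested ones among them. Define $U_y,U'_y$ similarly. By Cauchy–Schwarz, the left-hand side of (5.5) is at most
$$(EU'_x\,EU_y)^{1/2}+(EU'_y\,EU_x)^{1/2}.\tag{5.6}$$
By (2.4) and (5.4), both $EU_x$ and $EU_y$ are at most $2qT\psi(k)$.

Suppose $F^x$ begins an excursion from $\chi_z$, and that just before this mark $F^y=G$. Let $h(\chi_z,G)$ be the conditional expectation of the energy of this excursion, multiplied by the indicator that it is contested. The compensation formula gives
$$EU'_x=qE\int_0^\sigma1\{F^x_s\in\mathcal C\}\,h(F^x_s,F^y_s)\,ds.$$
By (5.4), $h\le2\psi(k)$. Fix $\delta>0$, take $r$ from Lemma 5.1, and split the integral into three cases.

(a) $G\notin\mathcal K_\delta$. By (4.1), the expected time spent in this case is at most $\delta T$.

(b) $G\in\mathcal K_\delta$, and its support is within distance $r$ of $z$. The union of the two supports then has bounded diameter. By Lemma 2.2 and (4.2), the expected time spent in this case before $\tau(x,y)$ is at most a constant $C(\delta)$.

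(c) $G\in\mathcal K_\delta$, and its support is at distance greater than $r$ from $z$. The mark at $z$ is then not a jump of $F^y$. So the new excursion can be contested only by an excursion of $F^y$ already in progress. This requires the event $H$ of Lemma 5.1, and hence $h\le\delta\psi(k)$.

Thus $EU'_x\le q\psi(k)(3\delta T+2C(\delta))$, and the same holds for $U'_y$. The quantity (5.6) is therefore at most
$$2q\psi(k)\big(6\delta T^2+4C(\delta)T\big)^{1/2}.$$
Taking $\delta$ small gives (5.5). $\square$

Let $\lambda=q/(1+qE\zeta)$. For $t>0$, put
$$a(k)=a_t(k)=\sqrt{2\lambda t\psi(k)}.$$

PROPOSITION 5.3. *Fix $R$, and write $\tau=\tau(x,y)$. As $t\to\infty$, uniformly in $x,y$, in $T\le6t$ and in $k$ with $a(k)\le2R$,*
$$\begin{aligned}&E\big(e^{-a(k)^2(T-\tau)/t};\tau\le T\big)+E\big(\Phi_k(F^x_T)\overline{\Phi_k(F^y_T)};\tau>T\big)\\&\qquad=e^{-a(k)^2T/t}e^{ik\cdot(x-y)}+o(1).\end{aligned}\tag{5.7}$$

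PROOF. In this range $\psi(k)\le2R^2/(\lambda t)$, so the martingales (5.3) are uniformly bounded on $[0,6t]$. They have finite variation, and hence, with $\sigma=\tau\wedge T$,
$$E\big(M^x_\sigma\overline{M^y_\sigma}\big)=e^{ik\cdot(x-y)}+E\sum_{s\le\sigma}\Delta M^x_s\,\overline{\Delta M^y_s}.$$
The last term is $o(1)$ by Lemma 5.2.

The law of large numbers for the excursions gives $qA^x_s/s\to\lambda$ a.s. Therefore
$$t^{-1}\sup_{s\le6t}|qA^x_s-\lambda s|\to0\quad\text{a.s.},$$
and the law of this supremum does not depend on $x$. We may thus replace $q(A^x_\sigma+A^y_\sigma)$ by $2\lambda\sigma$ at a cost of $o(1)$, which gives
$$E\big(\Phi(F^x_\sigma)\overline{\Phi(F^y_\sigma)}\,e^{a(k)^2\sigma/t}\big)=e^{ik\cdot(x-y)}+o(1).$$
On $\{\tau\le T\}$ we have $\Phi(F^x_\sigma)\overline{\Phi(F^y_\sigma)}=1$. Multiplying by $e^{-a(k)^2T/t}$ proves (5.7). $\square$

**6. Proof of Proposition 3.3—Part II.** We will integrate (5.7) against a test function whose Fourier transform is nonnegative. Since we have no regularity for the tail of $Y$, we build this function from the level sets of $\psi$. The use of sums of such level sets goes back to Halász [10].

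By (5.1), $a$ is continuous, even and subadditive. Voter marks give $P(Y=e)\ge(v/q)p(e)$. Since $p$ is irreducible, it follows that $\psi(k)\ge c|k|^2$ on $[-\pi,\pi]^d$ (see Section 7 of [15]). Put
$$B_s=\{k\in[-\pi,\pi]^d:a(k)\le s\},$$
and let $V(s)$ be its volume, which is positive for $s>0$.

Fix $R\ge16$, and take $t$ so large that $B_{2R}\subset[-1,1]^d$. Then $B_s+B_{s'}\subset B_{s+s'}$ whenever $s+s'\le2R$. In particular, for integers $n\ge1$ with $ns\le2R$, the dilate $nB_s$ lies in $B_{ns}$. Thus $V(ns)\ge n^dV(s)\ge n^2V(s)$. This is our only use of $d\ge2$. It implies
$$\frac{V(s)}{s^2}\le4\,\frac{V(s')}{s'^2},\qquad0<s\le s'\le2R.\tag{6.1}$$

Let $w=1_{B_R}*1_{B_R}$. This function vanishes off $B_{2R}$ and satisfies
$$\int w=V(R)^2,\qquad w\le V(R),\qquad w\ge V(R/2)\ \text{ on }B_{R/2}.\tag{6.2}$$
Since $B_R$ is symmetric,
$$\int w(k)e^{ik\cdot z}\,dk=\Big(\int_{B_R}\cos(k\cdot z)\,dk\Big)^2\ge0\quad\text{for all }z.\tag{6.3}$$
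Define
$$N=\int w(k)e^{-a(k)^2}\,dk,\qquad D=\int\frac{w(k)}{1+a(k)^2}\,dk.$$

LEMMA 6.1. *There is an absolute constant $C_{6.4}$ such that*
$$V(R)^2\le5R^2D\quad\text{and}\quad N\le C_{6.4}(\log R)^{-1/2}D.\tag{6.4}$$

PROOF. The first bound follows from (6.2), since $a\le2R$ on the support of $w$.

Put $r=\sqrt R$ and $\kappa=V(r)/r^2$. By (6.1), $V(s\wedge r)\le4\kappa s^2$ for all $s>0$. Hence
$$\int_{B_r}e^{-a(k)^2}\,dk=\int_0^\infty2se^{-s^2}V(s\wedge r)\,ds\le4\kappa.$$
Using (6.2), we get
$$N\le4\kappa V(R)+e^{-R}V(R)^2.\tag{6.5}$$

In the other direction, (6.1) gives $V(s)\ge\kappa s^2/4$ for $r\le s\le R$. Therefore
$$\int_{B_{R/2}}\frac{dk}{1+a(k)^2}\ge\int_r^{R/2}\frac{2sV(s)}{(1+s^2)^2}\,ds\ge\frac\kappa8\log\frac{\sqrt R}2\ge\frac{\kappa\log R}{32}.$$
Since $V(R/2)\ge\kappa R^2/16$, (6.2) now shows that $D\ge\kappa^2R^2(\log R)/512$. Taking the geometric mean of this and the first bound in (6.4) gives
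$$D\ge\kappa V(R)\Big(\frac{\log R}{2560}\Big)^{1/2}.$$
Apply this bound to the first term in (6.5), and the first bound in (6.4) to the second term. $\square$

PROOF OF PROPOSITION 3.3. By (5.2), $\Phi_k(F)\overline{\Phi_k(G)}$ is the characteristic function of a $\mathbb Z^d$-valued random variable, for any $F,G\in\mathcal R$. By (6.3), its integral against $w$ is nonnegative. We may therefore integrate (5.7) against $w$ and discard the second term on the left. Uniformly in $x,y$ and $T\in[t,6t]$, this gives
$$E\Big(\int w(k)e^{-a(k)^2(T-\tau)/t}\,dk;\ \tau\le T\Big)\le N+o(1)V(R)^2.$$
Integrate over $T\in[t,6t]$ and divide by $t$. If $t\le\tau\le5t$, the range of integration contains $[\tau,\tau+t]$. Since $\int_0^1e^{-a^2s}\,ds\ge(1+a^2)^{-1}$, we obtain
$$D\,P(t\le\tau\le5t)\le5N+o(1)V(R)^2.$$
By Lemma 6.1,
$$\limsup_{t\to\infty}\sup_{x,y}P(t\le\tau(x,y)\le5t)\le5C_{6.4}(\log R)^{-1/2}.$$
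Let $R\to\infty$. $\square$

The proof of Theorem 1.4 is now complete, and we drop the assumption (3.1).

**7. Proofs of Theorems 1.1–1.3.** By Theorem 1.4, (2.3) and the strong Markov property, every dual satisfies
$$P(F_t\in\mathcal C)\to0.\tag{7.1}$$

If $\alpha<1$, then $F^x_t$ is the sum mod $2$ of the coordinates in a set $\eta^x_t$ of odd size. For finite $A$, let $\eta^A_t$ be the symmetric difference of the sets $\eta^x_t$, $x\in A$. This is a Markov chain that preserves parity, and (2.1) gives
$$E\prod_{x\in A}(1-2\xi_t(x))=E\prod_{y\in\eta^A_t}(1-2\xi_0(y)).\tag{7.2}$$

On the torus $(\mathbb Z/n\mathbb Z)^d$, for either sign of $\alpha-1$, voter marks can take any state to any element of $\mathcal C$. The dual started in $\mathcal C$ is therefore a finite irreducible chain. Let $\pi_n$ be its stationary law. For $\alpha<1$ we regard $\pi_n$ as a law on sets $\eta$.

Sturm and Swart [16], following Handjani [11], showed for box kernels that instability implies the first assertion of the next lemma. We give a proof that covers general kernels and the torus. It uses a discrete form of the compactification of Mukherjee and Varadhan [13].

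LEMMA 7.1. *Let $0<\alpha<1$ and $\ell\ge1$. Then $P(0<|\eta^A_t|\le\ell)\to0$ as $t\to\infty$ for every finite $A$. Also, $\pi_n(|\eta|\le\ell)\to0$ as $n\to\infty$.*

PROOF. *Step 1.* Let $h$ be a function of finite sets, bounded by $1$ and vanishing on sets of more than $\ell$ points. We claim that, for fixed $s$,
$$Eh(\eta^A_{t+s})-Eh(\eta^A_t)\to0\quad\text{as }t\to\infty.\tag{7.3}$$
Add fictitious jumps so that every state with at most $\ell$ points has jump rate $q\ell$. Let $T_j$ be the end of the $j$th holding interval in such states, with $T_j=\infty$ if there are fewer than $j$.

The lengths of these intervals may be taken from an i.i.d. exponential sequence, independent of the jump chain and of all other holding times. Let $\Gamma_j$ be the sum of the first $j$ terms of this sequence. Then
$$E(h(\eta^A_t);T_j\le t)=EH_j(t-\Gamma_j)$$
for a function $H_j$ with $|H_j|\le1$. Replacing $t$ by $t+s$ changes this quantity by at most the $L^1$ distance between the gamma density of $\Gamma_j$ and its translate by $s$. That distance tends to $0$ as $j\to\infty$.

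For fixed $j$, $P(|\eta^A_t|\le\ell,\ T_j>t)\to0$, since on this event $t$ lies in one of at most $j$ a.s. bounded intervals. This proves (7.3).

*Step 2.* A *shape* is a nonempty finite subset of $\mathbb Z^d$, taken up to translation. Let $\mathcal M$ be the countable set of finite multisets of shapes, including the empty multiset. For $\mathbf B\in\mathcal M$, let $\mathrm{cl}_r(\mathbf B)$ be obtained by breaking each member into its components, where points within distance $r$ are joined.

Give $\mathcal M$ the topology generated by the discrete-valued maps $\mathrm{cl}_r$, $r\in\mathbb N$. The multisets with a given total number of points form a compact open set. Indeed, any sequence of them has a subsequence along which every $\mathrm{cl}_r$ is eventually constant. The number of components of these limits is nonincreasing in $r$, so the limits agree for all large $r$.

Let $P_s$ be the semigroup on $\mathcal M$ under which the members evolve independently, each as $\eta$, and are deleted when they become empty. By Lemma 2.1, distant parts of a set evolve independently and remain distant up to time $s$, with probability tending to one with their distance. Thus $P_sh$ is continuous for $h\in C_c(\mathcal M)$.

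Let $t_n\to\infty$, and regard $\eta^A_{t_n}$ as a multiset with at most one member. Along a subsequence, its law converges vaguely to a subprobability measure $\mu$. For $0\le h\in C_c(\mathcal M)$, (7.3) gives
$$\mu(h)=\lim_nE\,P_sh(\eta^A_{t_n})\ge\mu(P_sh).$$
So $\mu P_s\le\mu$. The total masses are equal, and hence $\mu P_s=\mu$.

The same argument applies to $\pi_n$. Identify a subset of the torus with at most $n^{1/4}$ points with the multiset of its components at distance $\sqrt n$. For large $n$ these components lift to $\mathbb Z^d$. Discard larger subsets, and use exact stationarity in place of (7.3).

*Step 3.* It remains to show that a finite invariant measure $\mu$ is carried by the empty multiset. The number of members never increases, so it is constant in time under $\mu$. A member of even size can become empty, by the voter marks used in Lemma 2.2. Hence all members have odd size, $\mu$-a.e.

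If $\mu$ charges a nonempty multiset, then the shape of a uniformly chosen member gives a stationary probability law for the dual up to translation. By Lemma 2.2, this law gives positive mass to the one-point shape. That contradicts (7.1), by dominated convergence. $\square$

PROOF OF THEOREM 1.1. For the voter model $|\xi_t|$ is a martingale, so let $\alpha\ne1$. Write $\delta_y$ for the configuration with a single $1$ at $y$, and let $m_t=E|\xi_t|$ for $\xi_0=\delta_0$. By (2.1) and translation invariance,
$$m_t=E\sum_yF^0_t(\delta_y).\tag{7.4}$$

If $\alpha<1$, this equals $E|\eta^0_t|$, which tends to infinity by Lemma 7.1. From any finite nonzero $\xi_0$ there is a probability $c>0$ that $|\xi_1|=1$. Therefore $E|\xi_{t+1}|\ge cm_t\to\infty$.

If $\alpha>1$, every mark preserves order and commutes with the exchange of $0$ and $1$. So $F=F^0_t$ is increasing and satisfies $F(\mathbf1-\xi)=1-F(\xi)$. If $F(\delta_y)=1$, then $F(\mathbf1-\delta_y)=0$, and monotonicity forces $F=\chi_y$. Thus (7.4) becomes
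$$m_t=P(F^0_t\in\mathcal C),\tag{7.5}$$
which tends to zero by (7.1). The process started from $\delta_0$ dominates a given finite $\xi_0$ at time $1$ with some probability $c>0$. Since the process is attractive (see Chapter III of [12]), $cE|\xi_t|\le m_{t+1}\to0$. $\square$

PROOF OF THEOREM 1.2. By (7.2) and Lemma 7.1, for every finite $A$,
$$E\prod_{x\in A}(1-2\xi_t(x))=E(1-2u)^{|\eta^A_t|}\to P(\eta^A_s=\varnothing\text{ for some }s).$$
These moments determine the limit law, and they do not depend on $u$. The limit vanishes when $|A|$ is odd, so the limiting density is $1/2$. $\square$

PROOF OF THEOREM 1.3. On the torus the process is eventually constant, so $n^d\phi_n=\lim_{t\to\infty}E|\xi_t|$. The identities (7.4) and (7.5) hold there as well.

If $\alpha<1$, then $n^d\phi_n=\int|\eta|\,d\pi_n$, which tends to infinity by Lemma 7.1.

If $\alpha>1$, the torus version of (2.3) gives $n^d\phi_n=(1+qE\zeta_n)^{-1}$, where $\zeta_n$ is the excursion length on the torus. By Lemma 2.1, $E(\zeta_n\wedge T)\to E(\zeta\wedge T)$ for every $T$. Theorem 1.4 therefore implies $E\zeta_n\to\infty$, and so $n^d\phi_n\to0$. $\square$
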